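\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\HU}{\mathrm{HU}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Strictness of higher-order hyperuniformity]
{A short proof of the strictness of higher-order hyperuniformity under weak mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund proved that, for each $k\geq1$, some weakly mixing simple point
process on the line is hyperuniform of orders $1,\ldots,k$ but not of order
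$k+1$.  We give a short, self-contained proof.  The process is built from two
words, which list the even and the odd subsets of a set of $k+1$ sites.  Both
variance estimates follow by counting, and weak mixing follows by Chacon's
argument.

The same construction gives the widest possible separation.  The variances up
to order $k$ can grow arbitrarily slowly, while at every higher order some
variance is arbitrarily close to quadratic along a sequence of scales.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

By a \emph{point process} we mean a translation-invariant probability measure
$\mu$ on the space of locally finite subsets $\Lambda\subset\R$, identified
with their counting measures.  Thus all our processes are simple.  We call
$\mu$ \emph{weakly mixing} if the only eigenfunctions of the translation
action in $L^2(\mu)$ are the constants.

For $j\geq1$, let $\Sh_j(\R)$ be the space of $j$-tuples of real numbers modulo
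common translations and permutations.  We regard $\varphi\in C_c(\Sh_j(\R))$ as
a real continuous function on $\R^j$ which is invariant under these operations
and vanishes on all tuples of sufficiently large diameter.  For a bounded
interval $I$, the associated \emph{pattern statistic} is
\[
  T_j[\chi_I,\varphi](\Lambda)
  :=\sum_{v\in\Lambda^j}\chi_I(\bar v)\,\varphi(v),
  \qquad
  \bar v:=\frac{v_1+\cdots+v_j}{j},
\]
where entries of $v$ may be repeated.  Put
\[
  V_{j,\varphi}(R):=\Var_\mu\bigl(T_j[\chi_{[0,R]},\varphi]\bigr).
\]
Following \cite{Bjo26}, we write $\mu\in\HU_j$ if
\[
  \lim_{R\to\infty}\frac{V_{j,\varphi}(R)}{R}=0
  \qquad\text{for every }\varphi\in C_c(\Sh_j(\R)).
\]
The definition in \cite{Bjo26} uses centred intervals, which is equivalent by
invariance.  The class $\HU_1$ consists of the hyperuniform processes of
Torquato and Stillinger \cite{TS03}.

\subsection{Main results}

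Our purpose is to give a simpler proof of the following theorem of Bj\"orklund
\cite[Theorem~2, restated as Theorem~5.1]{Bjo26}.

\begin{maintheorem}[Strictness under weak mixing]
\label{thm:strictness}
Let $k\geq1$.  There is a weakly mixing simple point process $\mu$ on $\R$ with
\[
  \mu\in\HU_1\cap\cdots\cap\HU_k
  \qquad\text{and}\qquad
  \mu\notin\HU_{k+1}.
\]
\end{maintheorem}

Our process is uniformly discrete and relatively dense, so it has positive
intensity and local moments of all orders.  It depends on one sequence of
integers.  Letting that sequence grow faster gives a sharper statement.

\begin{maintheorem}[Extremal separation]
\label{thm:extremal}
Let $k\geq1$, and let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing and
unbounded.  The process in Theorem~\ref{thm:strictness} can be chosen so that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V_{j,\varphi}(R)=O(\omega(R))$ as $R\to\infty$, for every $j\leq k$ and
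every $\varphi\in C_c(\Sh_j(\R))$;
\item for every $j>k$ there is $\varphi\in C_c(\Sh_j(\R))$ with
\[
  \limsup_{R\to\infty}\frac{V_{j,\varphi}(R)}{R^2/\omega(R)}=\infty.
\]
\end{enumerate}
\end{maintheorem}

In neither part can $\omega$ be replaced by a constant.  Bounded number
variance at positive intensity forces a nonzero eigenvalue \cite{AGL01}, and
the mean ergodic theorem gives $V_{j,\varphi}(R)=o(R^2)$.

The idea of the proof is as follows.  Surround $k+1$ sites by a fixed
configuration, and occupy a subset of the sites.  A tuple of at most $k$ points
misses some site, so it occurs for as many even subsets as odd ones.  The
statistics of order at most $k$ therefore cannot distinguish a list of the even
subsets from a list of the odd subsets, provided that the entries are separated
by copies of one long word.  However, only one list contains the full set.  We
repeat one list many times, then the other, and use the result as the
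separating word at the next stage.

\subsection{Related work and questions}

The closest work is \cite[Section~5]{Bjo26}, which contains the only earlier
proof of Theorem~\ref{thm:strictness} known to us.  We keep three of its ideas:
clusters on $k+1$ sites, not all of which can be visited by $k$ points; the
full cluster as the pattern with large fluctuations; and a special flow with
incommensurable roof values.

The example in \cite{Bjo26} comes from a substitution of length $2^{4(k+2)}$
on $\mathbb F_2^{k+2}$ with prescribed Fourier multipliers.  Its analysis uses
unique ergodicity, Moss\'e's recognizability theorem, a character decomposition
of observables, recurrences for block sums, return-time estimates, and an
arithmetic lemma on eigenvalues.  It gives variance $O(R^{1/2})$ up to order
$k$, and at least a multiple of $R^{3/2}$ along a sequence at order $k+1$.  Our
example is different and needs none of these steps.  The upper bound comes from
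an exact cancellation, and the lower bound from counting in two periodic
stretches.  No result of \cite{Bjo26} is used.

The remaining ingredients are classical.  The parity cancellation underlies the
standard example of $k+1$ dependent bits, any $k$ of which are independent.
Our symbolic sequences are Toeplitz sequences \cite{JK69}, and summing over them
level by level is the usual way to bound the discrepancy of the van der Corput
sequence.  The proof of weak mixing is Chacon's spacer argument \cite{Cha69};
see \cite{dJP82} for a version of his example for flows, and
\cite[Section~4]{ALR14} for the description of rank-one systems over odometers.
Near-quadratic variance along a sequence of scales is shown to be generic, at
first order, in \cite{Bjo26g}.

We do not know whether weak mixing can be replaced by mixing in
Theorem~\ref{thm:strictness} for every $k$.

\section{Tilings and point processes}
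\label{sec:construction}

\subsection{The symbolic construction}

Fix $k\geq1$, and put $K:=\{0,1,\ldots,k\}$ and $L:=k+2$.  We use the following
tiles.  For each $S\subset K$, the \emph{cluster tile} $t_S$ is the interval
$[0,L)$ carrying the set of points $S$.  We call $t_K$ the \emph{full tile}.
There are also two \emph{spacers}, of lengths $1$ and $\sqrt2$, which carry no
points.  Write $\ell(a)$ for the length of a tile $a$.  A word stands for its
tiles laid end to end, and functions of tiles, such as $\ell$, are extended to
words by summing over the letters.

Fix two words $A$ and $B$ as follows:
\begin{itemize}
\item $A$ lists once each $t_S$ with $|K\setminus S|$ odd, followed by the two
spacers;
\item $B$ lists once each $t_S$ with $|K\setminus S|$ even, followed by the two
spacers.
\end{itemize}
Both have $b:=2^k+2$ letters, and $\ell(A)=\ell(B)$.  The full tile occurs once
in $B$ and does not occur in $A$.

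Let $M_0,M_1,\ldots$ be positive integers, to be chosen below, and set
\[
  h_0:=1,\qquad h_{n+1}:=(4bM_n+1)h_n,\qquad
  G:=\varprojlim\Z/h_n\Z.
\]
The compact group $G$ contains $\Z$ as a dense subgroup, so $z\mapsto z+1$ is
ergodic for its Haar probability measure $\nu$.  The \emph{level} of a nonzero
$z\in G$ is the largest $n$ with $z\equiv0\pmod{h_n}$.  For this $n$ we have
$z\equiv dh_n\pmod{h_{n+1}}$ with $1\leq d\leq4bM_n$, and we define
\begin{equation}\label{eq:tile-map}
  \tau(z):=\text{the $d$-th letter of }A^{2M_n}B^{2M_n}.
\end{equation}
Put
\[
  W_n:=\tau(1)\tau(2)\cdots\tau(h_n-1),
  \qquad H_n:=\ell(W_n)\geq h_n-1.
\]

Every $z$ in the invariant conull set $X:=G\setminus\Z$ determines a sequence
of tiles $(\tau(z+i))_{i\in\Z}$, in which the $i$-th tile is given the level of
$z+i$.  Since $\tau(y)$ depends only on $y\bmod h_n$ when $y$ has level less
than $n$, this sequence has two properties for every $n\geq0$.
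\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:skeleton}
The indices of the tiles of level at least $n$ form one residue class modulo
$h_n$.  Between two consecutive such tiles stands the word $W_n$.
\item\label{it:level}
The tiles of level exactly $n$, read from left to right, repeat the word
$A^{2M_n}B^{2M_n}$ periodically.
\end{enumerate}

Let $A_n$ and $B_n$ be obtained from $A$ and $B$ by inserting $W_n$ before every
letter.  Then \eqref{eq:tile-map} also gives
\begin{equation}\label{eq:recursion}
  W_{n+1}=A_n^{2M_n}\,B_n^{2M_n}\,W_n.
\end{equation}
The words $A_n$ and $B_n$ both have $bh_n$ letters and length
\[
  P_n:=bH_n+\ell(A).
\]
This number depends only on $M_0,\ldots,M_{n-1}$.  We choose the integers $M_n$
successively, subject only to
\begin{equation}\label{eq:growth}
  M_n\geq P_n.
\end{equation}

\subsection{From tilings to a point process}

Let $r(z):=\ell(\tau(z))\in[1,L]$, and equip
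\[
  X^r:=\{(z,u):z\in X,\ 0\leq u<r(z)\}
\]
with the probability measure $\nu^r$ proportional to $d\nu(z)\,du$.  This
measure is invariant under the special flow $(\Phi_t)$, which increases $u$ at
unit speed and identifies $(z,r(z))$ with $(z+1,0)$.

Given $(z,u)\in X^r$, lay the tiles $\tau(z+i)$ along $\R$ in order, with the
tile of index $0$ starting at $-u$.  Let $\Lambda(z,u)$ be the set of points
which they carry.  This defines a Borel map satisfying
\begin{equation}\label{eq:equivariance}
  \Lambda(\Phi_t(z,u))=\Lambda(z,u)-t.
\end{equation}
Its law $\mu$ under $\nu^r$ is therefore a point process.  Points in the same
tile are at integer distance, and points in different tiles are at distance at
least $L-k=2$.  In particular, every configuration is $1$-separated.  It is
relatively dense by \ref{it:skeleton}, since $W_1$ contains a full tile.

\section{Strictness of the hierarchy}
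\label{sec:strictness}

\subsection{Hyperuniformity up to order \texorpdfstring{$k$}{k}}

Fix $j\leq k$ and $\varphi\in C_c(\Sh_j(\R))$.  Choose $D>0$ such that
$\varphi$ vanishes on tuples of diameter greater than $D$, and choose $m$ with
$H_m>2D$.  By \ref{it:skeleton}, each tiling consists of tiles of level at
least $m$ alternating with copies of $W_m$.  Cut the line at the midpoints of
these copies, and call the resulting intervals, closed on the left and open on
the right, \emph{cells}.  Each cell contains exactly one tile $a$ of level at
least $m$, its \emph{central tile}, and has length $H_m+\ell(a)$.

\begin{lemma}[Parity cancellation]
\label{lem:parity}
For a cell $C$ with central tile $a$, the value $w(a):=T_j[\chi_C,\varphi]$
depends only on $a$.  Moreover, $w(A)=w(B)$.
\end{lemma}

\begin{proof}
If $\bar v\in C$ and $\varphi(v)\neq0$, then every entry of $v$ is within
$D<H_m/2$ of $C$, and so lies in the word $W_m\,a\,W_m$ covering $C$.  As
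$\varphi$ is translation invariant, this proves the first assertion.

Now place the central tile $t_S$ at $[0,L)$.  Neither the cell $C$ nor the set
$E$ of points in the two adjacent copies of $W_m$ depends on $S$, and
\[
  w(t_S)=\sum_{v\in(E\cup K)^j}
  \chi_C(\bar v)\,\varphi(v)\,\chi_{(E\cup S)^j}(v).
\]
Fix $v$.  Since $j<|K|$, some $i\in K$ is not an entry of $v$.  The map
$S\mapsto S\mathbin{\triangle}\{i\}$ matches the cluster tiles of $A$
bijectively with those of $B$, and it does not change $\chi_{(E\cup S)^j}(v)$.
Hence $v$ contributes equally to $w(A)$ and $w(B)$.  The spacers are common to
both words.
\end{proof}

\begin{proposition}[Uniform discrepancy]
\label{prop:upper}
There are constants $\kappa$ and $C_\varphi$ such that
\[
  \bigl|T_j[\chi_I,\varphi](\Lambda(z,u))-\kappa|I|\bigr|\leq C_\varphi\,n
\]
for all $(z,u)\in X^r$, all $n\geq1$, and all intervals $I$ of length
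$|I|\leq h_n$.  Consequently,
\begin{equation}\label{eq:upper}
  V_{j,\varphi}(R)\leq C_\varphi^2\,n^2
  \qquad(0<R\leq h_n).
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa:=w(A)/P_m$ and
\[
  c(a):=w(a)-\kappa\bigl(H_m+\ell(a)\bigr).
\]
By Lemma~\ref{lem:parity}, $c(A)=c(B)=0$.

Split $I$ into consecutive complete cells and at most two partial cells.  Cells
have bounded length and configurations are $1$-separated, so the partial cells
contribute a uniformly bounded amount to $T_j[\chi_I,\varphi]-\kappa|I|$.  The
complete cells contribute the sum of $c$ over their central tiles.  We group
these tiles by level.

By \ref{it:level}, the central tiles of any one level form a consecutive
segment of a concatenation of copies of $A$ and $B$.  Complete copies
contribute zero, so each level contributes at most $2b\max|c|$ in absolute
value.  We use this for the levels below $n$.  By \ref{it:skeleton}, at most
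one central tile has level $n$ or more, since $I$ contains at most $h_n$ tiles.
The total is thus at most $(2bn+1)\max|c|$ in absolute value.

Finally, \eqref{eq:upper} holds because the variance is at most the mean square
deviation from the constant $\kappa R$.
\end{proof}

\subsection{Failure at the higher orders}

\begin{proposition}[Fluctuations of the full tiles]
\label{prop:lower}
Put $R_n:=M_nP_n$.  For every $j>k$ there is $\varphi\in C_c(\Sh_j(\R))$ such
that
\begin{equation}\label{eq:lower}
  V_{j,\varphi}(R_n)\geq\frac{M_n^2}{20L}
  \qquad(n\geq0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The test function.}
Let $g_1,\ldots,g_{j-1}$ be the successive gaps in the nondecreasing
rearrangement of $v\in\R^j$.  With $x_+:=\max\{x,0\}$, define
$\varphi\in C_c(\Sh_j(\R))$ by
\[
  \varphi(v):=\frac{(j-k)!}{j!}
  \prod_{i=1}^{k}\bigl(1-|g_i-1|\bigr)_+
  \prod_{i=k+1}^{j-1}(1-g_i)_+.
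\]
For a tuple from one of our configurations, each gap is $0$, $1$, or at least
$2$, and a gap equal to $1$ occurs only within a tile.  Hence $\varphi(v)\neq0$
exactly when $v$ lists the points of a full tile, with the rightmost point
taken $j-k$ times.  Each full tile gives $j!/(j-k)!$ such tuples.  Thus
$T_j[\chi_I,\varphi]$ counts the full tiles whose points have barycentre in
$I$.  Let $N$ be this count for $I=[0,R_n)$.  Since $u$ is continuously
distributed given $z$, almost surely no barycentre equals $R_n$.  Therefore
$V_{j,\varphi}(R_n)=\Var(N)$.

\smallskip\noindent\emph{Two values of the count.}
If $A_n$ contains $\alpha$ full tiles, then $B_n$ contains $\alpha+1$.  Put
$q:=bM_nh_n$, the number of letters in $A_n^{M_n}$.  If
$z\equiv i\pmod{h_{n+1}}$ with $1\leq i<h_{n+1}$, the origin lies in the $i$-th
tile of a copy of $W_{n+1}$.

Suppose that $1\leq i\leq q$.  By \eqref{eq:recursion}, the origin is then in
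the first half of a stretch $A_n^{2M_n}$, of length $2R_n$.  The interval
$[0,R_n)$ lies in this stretch and covers exactly $M_n$ periods, so
$N=M_n\alpha$.  In the same way, if $2q<i\leq3q$, the interval lies in a
stretch $B_n^{2M_n}$ and $N=M_n(\alpha+1)$.

Each of these two conditions on $z$ has $\nu$-measure $q/h_{n+1}\geq1/5$.
Since $1\leq r\leq L$, each has $\nu^r$-measure at least $1/(5L)$.  One of the
two values of $N$ is at distance at least $M_n/2$ from the mean of $N$, which
gives \eqref{eq:lower}.
\end{proof}

\subsection{Weak mixing and completion of the proofs}

\begin{proposition}[Weak mixing]
\label{prop:weak-mixing}
The point process $\mu$ is weakly mixing.
\end{proposition}

\begin{proof}
Write $e(x):=e^{2\pi ix}$.  By \eqref{eq:equivariance}, eigenfunctions for
$\mu$ pull back to eigenfunctions of the special flow.  So let
$0\neq F\in L^2(\nu^r)$ satisfy $F\circ\Phi_t=e(\xi t)F$ for every $t$.  We must
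show that $F$ is constant.

By Fubini's theorem there is a measurable $f$ on $X$ such that, for almost
every $z$, one has $F(\Phi_t(z,0))=e(\xi t)f(z)$ for almost every $t\in\R$.
Since $\Phi_{r(z)}(z,0)=(z+1,0)$,
\begin{equation}\label{eq:cocycle}
  f(z+1)=e(\xi r(z))\,f(z)
  \qquad\text{for almost every }z.
\end{equation}
By ergodicity of $z\mapsto z+1$, we may normalize so that $|f|=1$.

Exactly one of $z,z+1,\ldots,z+h_n-1$ is congruent to $0$ modulo $h_n$; call it
$y$.  The others run through the nonzero residues, so their tiles have total
length $H_n$.  Iterating \eqref{eq:cocycle} gives
\[
  f(z+h_n)=e\bigl(\xi(H_n+r(y))\bigr)f(z).
\]
Under $\nu$, the residue of $y$ modulo $h_{n+1}$ is uniformly distributed over
the $4bM_n+1$ multiples of $h_n$.  Let $s\in\{1,\sqrt2,L\}$.  Both $A$ and $B$
contain a tile of length $s$, so by \eqref{eq:tile-map} we have $r(y)=s$ with
probability at least $4M_n/(4bM_n+1)\geq1/(b+1)$.  Hence
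\[
  \bigl|e(\xi(H_n+s))-1\bigr|
  \leq(b+1)\,\|f(\cdot+h_n)-f\|_{L^1(\nu)}.
\]
The right-hand side tends to zero, because $h_n\to0$ in $G$ and translation is
continuous in $L^1(G)$.  Thus $e(\xi(H_n+s))\to1$ for all three values of $s$.
Taking quotients, we find that $\xi(L-1)$ and $\xi(\sqrt2-1)$ are integers.  As
$L-1$ is a positive integer, this forces $\xi=0$.  Now \eqref{eq:cocycle} and
ergodicity show that $f$, and hence $F$, is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strictness}]
The process $\mu$ is weakly mixing by Proposition~\ref{prop:weak-mixing}.
Since $h_n\geq2^n$, \eqref{eq:upper} gives $V_{j,\varphi}(R)=O(\log^2R)$ for
every $j\leq k$ and every $\varphi$, so $\mu\in\HU_j$.  For $j=k+1$ and the
function $\varphi$ of Proposition~\ref{prop:lower}, \eqref{eq:growth} gives
\[
  \frac{V_{k+1,\varphi}(R_n)}{R_n}\geq\frac{M_n}{20LP_n}\geq\frac1{20L}.
\]
As $R_n\to\infty$, it follows that $\mu\notin\HU_{k+1}$.
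\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
In addition to \eqref{eq:growth}, require $\omega(M_n)\geq(n+2)^2P_n^2$.  If
$h_{n+1}<R\leq h_{n+2}$, then $R>M_n$, and for $j\leq k$ the bound
\eqref{eq:upper} gives
\[
  V_{j,\varphi}(R)\leq C_\varphi^2(n+2)^2\leq C_\varphi^2\,\omega(R).
\]
This is (i).  For $j>k$ and the function $\varphi$ of
Proposition~\ref{prop:lower},
\[
  \frac{V_{j,\varphi}(R_n)}{R_n^2/\omega(R_n)}
  \geq\frac{\omega(M_n)}{20LP_n^2}
  \geq\frac{(n+2)^2}{20L},
\]
which proves (ii).
\end{proof}

\end{document}
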